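# Painlevé transcendents and time-like asymptotics in the gapless XX and critical Ising chains at positive temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the transverse correlation function of the XX spin chain at any positive temperature and any field below saturation. We express it through a Riemann–Hilbert problem whose reflection coefficient has modulus one at the Fermi points. By regularizing the jump factorization there, we obtain the time-like asymptotics, amplitude included, on every ray except the Fermi ray. A double scaling limit shows that the light cone is described by an Ablowitz–Segur solution of the Painlevé II equation in a non-zero field, and by the Hastings–McLeod solution in zero field. For the critical transverse Ising chain this gives the constant in the Deift–Zhou formula, its extension to all time-like rays, and a GOE Tracy–Widom front.

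**Keywords:** XX chain, transverse Ising chain, Riemann–Hilbert problem, Painlevé transcendents, long-time asymptotics.

**MSC:** 82B23; 35Q15; 34M55; 47B35.

## 1. Introduction

We consider the XX chain in its gapless phase and its transverse correlation function,
$$
H=-\tfrac12\sum_j(\sigma^x_j\sigma^x_{j+1}+\sigma^y_j\sigma^y_{j+1})-h\sum_j\sigma_j^z,\quad |h|<1,\qquad C(n,t)=\langle\sigma_n^+(t)\sigma_0^-\rangle .\tag{1.1}
$$
Here $\sigma^\pm=(\sigma^x\pm i\sigma^y)/2$, $\sigma(t)=e^{itH}\sigma e^{-itH}$, and $\langle\cdot\rangle$ is the infinite-volume Gibbs state at inverse temperature $\beta\in(0,\infty)$. By symmetry we take $n\ge0$. We also consider the critical transverse Ising chain,
$$
H_{\rm I}=-\tfrac12\sum_j(\sigma_j^x\sigma_{j+1}^x+\sigma_j^z),\qquad X_n(t)=\langle\sigma_n^x(t)\sigma_0^x\rangle_{\rm I}.\tag{1.2}
$$
Both chains reduce to free fermions [1]. The spins are non-local in the fermions, however, and their correlations are Fredholm determinants [2, 3].

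Its, Izergin, Korepin and Slavnov [4] found the exponential rate and the power of $t$ in the decay of $C(n,t)$, but not the amplitude. Jie [5] computed the amplitude in the gapped phase $|h|>1$. For $|h|<1$, Göhmann, Kozlowski and Suzuki [6] computed it outside the light cone and raised the question of the time-like regime. Related form factor, hydrodynamic and determinant approaches appear in [7–10].

For (1.2), Deift and Zhou [11] proved
$$
X_0(t)=\exp\Big(\frac t\pi\int_{-1}^1\log|\tanh\beta x|\,dx+O(\log t)\Big).
$$
Hout, Miyahara, Newland and Yattselev [12] recently identified the subleading growing term.

With $\xi=n/(2t)$, there are three regions for (1.1):

- the space-like region $\xi>1$, treated in [6];
- the time-like region $0\le\xi<1$;
- the transition region $\mathcal P=\{|n-2t|\le Kt^{1/3}\}$, with $K>0$ fixed.

To our knowledge, the time-like amplitude and the behavior in $\mathcal P$ have remained open for both chains. They are the subject of this paper.

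Painlevé II is known to govern the light cone of (1.2) at zero temperature [3], and the GUE Tracy–Widom law has been found at a non-equilibrium Ising front [13]. Our guide is the work of Lin and Fan [14] on the defocusing Hirota equation, where the reflection coefficient reaches modulus one. They balance the singular factor $(1-|r|^2)^{-1}$ against the scalar conjugating function, a device found earlier in [15]. Their double scaling limit then yields Hastings–McLeod or Ablowitz–Segur solutions, according to whether $|r|=1$ at the coalescence point. We show that the Fermi points of a gapless chain are singularities of this kind.

### 1.1. Main results

Put
$$
\varepsilon(k)=2(h-\cos k),\quad \varphi=\tanh\frac{\beta\varepsilon}2,\quad \nu(x)=-\frac1\pi\log|\tanh\beta(x-h)|,\quad v_F=\sqrt{1-h^2}.
$$
Let $g_j$ be the Fourier coefficients of the even analytic function $\log(\varphi/\varepsilon)$, and set
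$$
C_0(n)=\beta^{-1}\exp\Big((n+1)g_0+\sum_{j\ge1}jg_j^2\Big).
$$
For $\xi\in[0,1)\setminus\{v_F\}$ let $a=\sqrt{1-\xi^2}$, $\nu_1=\nu(-a)$ and $\nu_2=\nu(a)$. Let $m=1$ if $\xi<v_F$ and $m=0$ if $\xi>v_F$. Let $b_j$ be the Fourier coefficients of
$$
\operatorname{sgn}(\xi-\sin k)\log|\varphi(k)|-\log|\varepsilon(k)|.
$$
With $G$ the Barnes function, define
$$
\mathcal A=\frac{(\beta v_F)^m}{\beta}\,|G(1+i\nu_1)G(1+i\nu_2)|\exp\Big\{b_0+\sum_{j\ge1}\Big(j|b_j|^2-\frac{\nu_1^2+\nu_2^2+m}{j}\Big)\Big\},
$$
$$
\Phi=\mathrm{p.v.}\!\int_{-a}^a\nu(x)\Big(\frac1{x-h}-\beta\Big)dx .
$$
The series converges, in general only conditionally.

**Theorem 1.1.** *Let $\beta>0$ and $|h|<1$. The following hold as $t\to\infty$.*

- ***Case I.** Uniformly for $\xi$ in compact subsets of $[0,1)\setminus\{v_F\}$,*
$$
C(n,t)=\mathcal Ae^{i\Phi}(2at)^{\frac{\nu_1^2+\nu_2^2}2}\exp\Big\{\frac1{2\pi}\int_{-\pi}^\pi|n-2t\sin k|\log|\varphi(k)|\,dk\Big\}\big(1+O(t^{-1/8}\log t)\big).\tag{1.3}
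$$

- ***Case II.** Let $s=(n-2t)t^{-1/3}$, and let $u$ solve*
$$
u''=su+2u^3,\qquad u(s)\sim\operatorname{sech}(\beta h)\operatorname{Ai}(s),\quad s\to+\infty .
$$
*This is an Ablowitz–Segur solution if $h\neq0$ and the Hastings–McLeod solution if $h=0$. Uniformly in $\mathcal P$,*
$$
\frac{C(n,t)}{C_0(n)}=o(1)+\begin{cases}\exp\big(-\int_s^\infty(x-s)u^2\,dx\big),&h\ne0,\\[2pt] \exp\big(-\int_s^\infty[(x-s)u^2+u]\,dx\big)=F_1(s)^2,&h=0,\end{cases}\tag{1.4}
$$
*where $F_1$ is the GOE Tracy–Widom distribution function.*

**Theorem 1.2.** *Take $h=0$ in the definitions above, and let $\xi=n/t$. Uniformly for $\xi$ in compact subsets of $[0,1)$,*
$$
X_n(t)=\sqrt{2\mathcal A}\,e^{i\Phi/2}(2at)^{\nu(a)^2/2}\exp\Big\{\frac1{2\pi}\int_{-\pi}^\pi|n-t\sin k|\log|\varphi(k)|\,dk\Big\}\big(1+O(t^{-1/8}\log t)\big).\tag{1.5}
$$
*For bounded $s=2(n-t)t^{-1/3}$,*
$$
X_n(t)=\sqrt{2C_0(2n)}\,\big(F_1(s)+o(1)\big).\tag{1.6}
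$$
*In particular, with $\nu_*=-\pi^{-1}\log\tanh\beta$ and $s_j=\int_0^\pi\nu(\cos k)\sin jk\,dk$,*
$$
X_0(t)=c_\beta\,(8t)^{\nu_*^2/2}\exp\Big\{\frac{t+i\beta/2}{\pi}\int_{-1}^1\log|\tanh\beta x|\,dx\Big\}\big(1+O(t^{-1/8}\log t)\big),\tag{1.7}
$$
$$
c_\beta=\sqrt2\,|G(1+i\nu_*)|\exp\Big\{\frac12\sum_{j\ge1\text{ odd}}\Big(js_j^2-\frac{1+4\nu_*^2}j\Big)\Big\}.
$$

These results compare with earlier work as follows.

- The rate and the power in (1.3) agree with [4]. The amplitude is new, and it changes form when the ray crosses the Fermi velocity.
- Formula (1.7) supplies the constant in the expansion of [11, 12], and (1.5) removes the restriction $n=0$.
- In contrast to [14], we need a determinant and not only an entry of the Riemann–Hilbert (RH) solution. The regularization must therefore be uniform as $\max|r|\uparrow1$. Since our data are analytic, no $\bar\partial$-extension is needed.

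We do not treat the ray $\xi=v_F$ for $h\ne0$, nor the layer between $\mathcal P$ and the time-like rays. The error exponent $1/8$ is not claimed to be sharp.

### 1.2. Outline of this paper

Section 2 derives an exact RH formula for $C(n,t)$. Sections 3 and 4 prove Cases I and II of Theorem 1.1. Section 5 proves Theorem 1.2. The appendix contains the parabolic cylinder model.

### 1.3. Some notation

- $\mathbb T$ is the unit circle and $z=e^{ik}$. Functions are regarded as functions of $z$ or of $k$. The $+$ side of $\mathbb T$ is $|z|<1$, that is, $\operatorname{Im}k>0$.
- $f_j$ or $\hat f_j$ is the coefficient of $z^j$ in $f$. The projection of $L^2(\mathbb T)$ onto the modes $j\ge0$ is $P$, and $Q=1-P$, $T(f)=PfP$.
- $E_{ij}$ are the $2\times2$ matrix units, and $\sigma_3=E_{11}-E_{22}$.
- $x\lesssim y$ means $x\le Cy$ with a uniform constant.

## 2. Determinant Representation

### 2.1. A basic RH problem

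For $p,q$ analytic near $\mathbb T$ put
$$
D[p,q]=\det(1-PpQqP)=\det(1-QqPpQ).
$$

**RH problem 2.1.** Find a $2\times2$ matrix $M(z)$ such that:

- $M$ is analytic off $\mathbb T$, including at $\infty$, and has continuous boundary values;
- $M_+=M_-V$ on $\mathbb T$, where $V=\begin{pmatrix}1-pq&p\\-q&1\end{pmatrix}$;
- $M(0)=I$.

A solution is unique, has determinant one, and continues analytically across $\mathbb T$ from each side. In the next lemma, (b) is a form of Widom's identity [16], and (c) is a Schlesinger-type formula in the spirit of [17].

**Lemma 2.1.** *(a) RH problem 2.1 is solvable if and only if $D[p,q]\ne0$. Assume this in (b) and (c).*

*(b) If $p,q$ depend on a parameter, then*
$$
(\log D)^{\textstyle\cdot}=\frac1{2\pi i}\oint\big(\dot p\,(M_-^{-1}dM_-)_{21}-\dot q\,(M_+^{-1}dM_+)_{12}\big).\tag{2.1}
$$

*(c) Let $w=(1-w_1/z)(1-w_2/z)$ with $w_1\ne w_2$ and $0<|w_j|<1$. Then $D[pw,q/w]=D[p,q]\,\mathcal R(w_1,w_2)$, where*
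$$
\mathcal R=M_{11}(w_1)M_{11}(w_2)+w_1w_2M_{12}'(0)\frac{M_{21}(w_1)M_{11}(w_2)-M_{21}(w_2)M_{11}(w_1)}{w_1-w_2}.\tag{2.2}
$$

*Proof.* (a) Write $V=AB$ with $A=I+pE_{12}$ and $B=I-qE_{21}$. Then
$$
T(V)=T(A)\operatorname{diag}(1-PpQqP,1)\,T(B).
$$
By the Gohberg–Krein theorem [18], $T(V)$ is invertible exactly when $V$ has a canonical factorization $M_-^{-1}M_+$. In that case $T(V)^{-1}=M_+^{-1}PM_-P$.

(b) First vary $q$, and put $N=-\dot qE_{21}$, so that $\dot V=VN$. The factorization in (a) gives
$$
(\log D)^{\textstyle\cdot}=\operatorname{tr}\big(T(V)^{-1}PVQNP\big)=\operatorname{tr}\big((M_+^{-1}PM_+-P)N\big).
$$
The operator $M_+^{-1}PM_+-P$ has the smooth kernel $\frac{M_+(z)^{-1}M_+(z')-I}{2\pi i(z'-z)}$. Integrating along the diagonal gives the second term of (2.1). Varying $p$ gives in the same way $\operatorname{tr}\big(\dot pE_{12}(M_-^{-1}PM_--P)\big)$, which is the first term.

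(c) We have $w^{-1}Pw=P-w^{-1}QwP$. The range of the last operator is spanned by $\kappa_j=(z-w_j)^{-1}$, $j=1,2$. Hence the ratio of determinants is the determinant, on this span, of
$$
\kappa_j\mapsto w^{-1}Q\big(w(\kappa_j+f^{(j)})\big),\qquad f^{(j)}=Pp(1-QqPpQ)^{-1}Qq\kappa_j .
$$
The vector $Y=\kappa_jM(z)^{-1}M(w_j)e_1$ satisfies $A^{-1}Y_-=BY_+$. The functions $Y_{+,1}-\kappa_j$ and $Y_{+,2}$ lie in the range of $P$, and $Y_-$ lies in that of $Q$. Projecting the two components gives
$$
Y_{+,1}-\kappa_j=-PpY_{-,2},\qquad Y_{-,2}=-QqY_{+,1}.
$$
Thus $\kappa_j+f^{(j)}=\kappa_j\mu_j$, where $\mu_j(z)=(M(z)^{-1}M(w_j))_{11}$. The map above is therefore
$$
\kappa_j\mapsto\mu_j(0)\kappa_j-w_{3-j}\,\mu_j'(0)\frac{w_1\kappa_1-w_2\kappa_2}{w_1-w_2},
$$
and its determinant is (2.2). ∎

### 2.2. The correlation function as a determinant

Let $f=(1-\varphi)/2$, $U=z^ne^{it\varepsilon}$ and $S=P-Q$. On $L^2(\mathbb T)\oplus\mathbb C$ define
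$$
\mathbb A(x,c)=\big(A_0x+c(1-f),\ (U^{-1}x)_0\big),\qquad A_0=(1-f)S+fUSU^{-1}.
$$

**Lemma 2.2.** *For all complex $t$, $C(n,t)=-\det\big(\mathbb A\,(S\oplus1)\big)$.*

*Proof.* On a finite open chain, the Jordan–Wigner transformation turns $H$, up to a constant, into the second quantization of the truncated Jacobi matrix $L$ with symbol $\varepsilon=2h-z-z^{-1}$. It gives $\sigma_n^+=c(e_n)\Gamma(S_n)$. Here $\Gamma$ is multiplicative second quantization, and $S_n$ equals $-1$ on the sites $j<n$ and $1$ elsewhere. The anticommutation relations imply
$$
\operatorname{tr}\big(\Gamma(X)c(x)c^*(y)\big)=\det(1+X)\,\langle x,(1+X)^{-1}y\rangle .
$$
Put $S_n(t)=e^{itL}S_ne^{-itL}$, $f=(1+e^{\beta L})^{-1}$ and $A_0=(1-f)S_0+fS_n(t)$. Taking $X=S_n(t)S_0e^{-\beta L}$, we find
$$
\langle\sigma_n^+(t)\sigma_0^-\rangle=\det(A_0S_0)\,\langle e_n,e^{-itL}A_0^{-1}(1-f)e_0\rangle .
$$
By the Schur complement formula this is the stated bordered determinant, which also makes sense when $A_0$ is singular.

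As the chain grows, $L$ converges strongly. Moreover,
$$
S_n(t)-S_n=i\int_0^te^{isL}[L,S_n]e^{-isL}ds,
$$
where the commutator is a fixed operator of rank two. Hence $A_0S_0-1$ converges in trace norm. Identifying $e_j$ with $z^j$ completes the proof. ∎

### 2.3. The scattering data

Put $g_\pm=\exp\sum_{j\ge1}g_jz^{\pm j}$, $k_F=-\arccos h$ and $z_F=e^{ik_F}$. From now on
$$
p=(1+\varphi)U^{-1}\frac{g_-}{g_+},\qquad q=(1-\varphi)U\frac{g_+}{g_-},\qquad pq=\rho^2,\quad\rho=\operatorname{sech}\frac{\beta\varepsilon}2.\tag{2.3}
$$
Thus $\rho$ plays the role of $|r|$. It equals one exactly at the Fermi points $z_F$ and $\bar z_F$.

**Proposition 2.3.** *If $D[p,q]\neq0$, then*
$$
C(n,t)=C_0(n)\,D[p,q]\,\mathcal R(z_F,\bar z_F),\tag{2.4}
$$
*where $\mathcal R$ is evaluated with the boundary values $M_+$.*

*Proof.* We first replace $\varphi$ in Lemma 2.2 by a general symbol
$$
\varphi=-\gamma z\varphi_+\varphi_-,\qquad \varphi_\pm=\exp\sum_{j\ge1}\chi_{\pm j}z^{\pm j},
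$$
with $\gamma\ne0$ and exponentially decaying $\chi_j$. Call the resulting determinant $C[\varphi]$. Put $b=\varphi_-/\varphi_+$, $p^\sharp=(1+\varphi)U^{-1}b$ and $q^\sharp=(1-\varphi)U/b$. We claim that
$$
C[\varphi]=\tfrac12\gamma^n\exp\Big(\sum_{j\geq1} j\chi_j\chi_{-j}+it(\chi_1-\chi_{-1}-2h)\Big)D[p^\sharp,q^\sharp].\tag{2.5}
$$
Both sides are entire in $t$ and in a common factor multiplying all $\chi_j$. So we may assume that $t$ and the $\chi_j$ are small.

**Step 1: $t=0$.** Let $D_n$ denote the $n\times n$ Toeplitz determinant. The Geronimo–Case–Borodin–Okounkov identity [19] states that
$$
D_n(\varphi_+\varphi_-)=e^{\sum j\chi_j\chi_{-j}}D[z^{-n}b,z^n/b],\qquad n\ge0 .
$$
Let $n\ge1$. Then $A_0$ acts as $-1$, $\varphi$ and $1$ on the modes $j<0$, $0\le j<n$ and $j\ge n$ respectively. Also $1-f=\frac12(1+A_01)$. Expanding the bordered determinant gives $C[\varphi]=\frac12D_n(-\varphi/z)$. The differences
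$$
p^\sharp-z^{-n}b=-\gamma z^{1-n}\varphi_-^2,\qquad q^\sharp-z^n/b=\gamma z^{n+1}\varphi_+^2
$$
do not contribute to $Pp^\sharp Q$ and $Qq^\sharp P$. This proves (2.5).

Let $n=0$. Then $C[\varphi]=(1+\hat\varphi_0)/2$. The first difference now gives a rank-one perturbation, which multiplies $D[b,1/b]$ by
$$
1+\gamma\big(b^{-1}T(b^{-1})^{-1}T(b)^{-1}1\big)_{-1}=1+\gamma\big(\varphi_-^{-1}P(\varphi_+\varphi_-)\big)_{-1}=1+\hat\varphi_0 .
$$
So (2.5) holds again. In both cases the two sides are non-zero.

**Step 2: the $t$-derivative.** With $y=U^{-1}x$ we have $[\varepsilon,P]y=y_{-1}-y_0/z$. Therefore
$$
\partial_t\mathbb A(x,c)=i\big[y_1\,(0,1)+y_{-1}\,(2fU,1)-y_0\,(2fU/z,2h)\big].
$$
It follows that
$$
\partial_t\log C[\varphi]=i\big(y^{(1)}_1+y_{-1}^{(2)}-2h\big),
$$
where $y^{(1)}$ and $y^{(2)}$ correspond to $\mathbb A^{-1}(0,1)$ and $\mathbb A^{-1}(2fU,1)$.

Put $X_+=Px+c/2$ and $X_-=Qx-c/2$. Put $(Y_+,Y_-)=(Py,Qy)$ in the first case and $(Py-1,Qy+1)$ in the second. Both equations become
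$$
X_+=\varphi X_-+(1-\varphi)UY_-,\qquad Y_+=(1+\varphi)U^{-1}X_--\varphi Y_-,
$$
with $(Y_+(0),Y_-(\infty))=(1,0)$ and $(0,1)$ respectively. Equivalently, the row vectors
$$
\mathbf m_+=\Big(-z\varphi_+X_+,\ \frac{Y_+}{\gamma\varphi_+}\Big),\qquad \mathbf m_-=\Big(\frac{X_-}{\gamma\varphi_-},\ z\varphi_-Y_-\Big)
$$
have the jump of RH problem 2.1 for $(p^\sharp,q^\sharp)$. Let $M$ solve that problem, and write $M(\infty)^{-1}M=I+M^\infty/z+\cdots$. The two solutions are $\mathbf m=\gamma^{-1}e_2^TM$ and $\mathbf m=ze_2^TM(\infty)^{-1}M$. Hence
$$
\partial_t\log C[\varphi]=i\big(M_{22}'(0)+M^\infty_{22}+\chi_1-\chi_{-1}-2h\big).
$$
On the other hand, the jump relation gives
$$
p^\sharp(M_-^{-1}M_-')_{21}+q^\sharp(M_+^{-1}M_+')_{12}=(M_+^{-1}M_+')_{22}-(M_-^{-1}M_-')_{22}.
$$
By (2.1) and the residue theorem, $\partial_t\log D[p^\sharp,q^\sharp]=i(M_{22}'(0)+M_{22}^\infty)$. This proves (2.5).

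**Step 3: the Fermi points.** For $\varrho<1$ take
$$
\gamma=e^{g_0},\qquad\varphi_+=g_+,\qquad\varphi_-=g_-\cdot(1-\varrho z_F/z)(1-\varrho\bar z_F/z).
$$
As $\varrho\uparrow1$, the symbol tends to $\tanh(\beta\varepsilon/2)$. Apply Lemma 2.1(c) to (2.5) and pass to the limit. In the limit $\chi_1-\chi_{-1}=2h$. Since $\gamma g_+(z_F)g_+(\bar z_F)=(\varphi/\varepsilon)(z_F)=\beta/2$, the prefactor tends to $C_0(n)$. ∎

## 3. Asymptotics in the Time-like Region

Throughout this section $\xi$ lies in a compact subset of $[0,1)\setminus\{v_F\}$. We apply the steepest descent method [20] to RH problem 2.1 with data $(p,\lambda q)$, **uniformly in $0\le\lambda<1$**, and then integrate (2.1) in $\lambda$. Primes denote $\partial_k$, except in $M'_{12}(0)$, and dots denote $\partial_\lambda$.

Write
$$
p=\rho e^{i\psi},\qquad\psi=t\theta-\frac{i\beta}2\varepsilon-2\sum_{j\ge1}g_j\sin jk,\qquad\theta=-2\xi k-\varepsilon .\tag{3.1}
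$$
The stationary points are $k_1=-\pi+\arcsin\xi$ and $k_2=-\arcsin\xi$, and $\theta''(k_1)=-\theta''(k_2)=2a$. We have $\theta'>0$ exactly on the arc $J=(k_1,k_2)$. The point $k_F$ lies in $J$ if and only if $m=1$, while $-k_F$ never lies in $\bar J$.

### 3.1. Regularization of the basic RH problem

**Step 1: Diagonal transformation.** In this section put
$$
\ell=\log(1-\lambda\rho^2),\qquad\nu=-\frac\ell{2\pi},\qquad\nu_j=\nu(k_j),\qquad\hat\ell_j=\frac1{2\pi}\int_J\ell e^{-ijk}dk .
$$
At $\lambda=1$, $\nu$ is the function $\nu(\cos k)$ of Section 1.1. Define
$$
\delta(z)=\exp\Big(\frac1{2\pi}\int_J\frac{z\,\ell(k)}{e^{ik}-z}dk\Big),\qquad\Theta(k)=-\mathrm{p.v.}\!\int_J\nu(k')\cot\frac{k-k'}2\,dk' .
$$
Then $\delta(0)=1$, and on $\mathbb T$
$$
\delta_\pm=\exp\tfrac12\big(\pm\ell1_J-\hat\ell_0+i\Theta\big).\tag{3.2}
$$
The jump factorizes as $V=B_-^{-1}e^{\ell1_J\sigma_3}B_+$, where
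$$
(B_+,B_-)=\begin{cases}(I+pe^{-\ell}E_{12},\ I+\lambda qe^{-\ell}E_{21})&\text{on }J,\\ (I-\lambda qE_{21},\ I-pE_{12})&\text{on }\mathbb T\setminus J.\end{cases}
$$
Open thin lenses around the two arcs. Put $M^{out}=\delta^{\sigma_3}B_\pm$ in the parts of the lenses on the $\pm$ side, and $M^{out}=\delta^{\sigma_3}$ elsewhere. Then $M^{out}$ has the exact jump $V$ on $\mathbb T$. Away from $k_1$ and $k_2$, its jumps on the lens boundaries are $I+O(e^{-ct})$.

If $m=0$, or if $\lambda\le\lambda_0$ for a fixed $\lambda_0<1$, we choose the lens around $J$ free of zeros of $1-\lambda\rho^2$.

**Step 2: Balancing the singularity.** Let $m=1$ and $\lambda>\lambda_0$, with $\lambda_0$ close to $1$. We call this the *singular case*. The lens around $J$ is chosen to contain a fixed small disk $\mathcal U_F$ centered at $k_F$. It then contains exactly two zeros of $1-\lambda\rho^2$:
$$
k_\pm=k_*\pm i\kappa,\qquad k_*=k_F+O(\kappa^2),\qquad\kappa\sim\frac{\sqrt{1-\lambda}}{\beta v_F},\qquad \dot k_\pm=O(\kappa^{-1}).\tag{3.3}
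$$
The function
$$
\tilde\ell=\ell1_J-\log\big[(1-e^{i(k-k_-)})(1-e^{-i(k-k_+)})\big]\tag{3.4}
$$
is analytic on each of the two closed arcs and in $\mathcal U_F$, uniformly up to $\lambda=1$. The bracket is already factorized, so near $k_F$
$$
\delta_+=(k-k_-)\alpha_+,\qquad\delta_-=\alpha_-/(k-k_+).
$$
Here $\log\alpha_\pm$ are analytic and uniformly bounded in $\mathcal U_F$, with $\lambda$-derivatives $O(\kappa^{-1})$.

Put $\omega=p\alpha_+\alpha_-$. In the upper and lower halves of $\mathcal U_F$ we have $M^{out}=(I+c_+E_{12})\delta^{\sigma_3}$ and $M^{out}=(I+c_-E_{21})\delta^{\sigma_3}$ respectively, with
$$
c_+=\frac{p\,\delta_+^2}{1-\lambda\rho^2}=\omega\,\frac{k-k_-}{k-k_+},\qquad c_-=\frac{\lambda\rho^2}{c_+}.\tag{3.5}
$$
As in [14, 15], $\delta_+^2$ balances the vanishing denominator, so $c_\pm$ are uniformly bounded on $\mathbb T$. It remains to remove their poles at $k_\pm$.

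### 3.2. Local parametrices

**The Fermi point.** In the singular case put $\omega_\pm=\omega(k_\pm)$, $\chi=\omega_+/\omega_-$, $\Delta=1-\chi$, and
$$
\Pi=I+\frac{2i\kappa}{\Delta}\begin{pmatrix}\dfrac{\chi}{k-k_-}&\dfrac{-\omega_+}{k-k_+}\\[8pt]\dfrac{\omega_-^{-1}}{k-k_-}&\dfrac{-\chi}{k-k_+}\end{pmatrix}.\tag{3.6}
$$
In all other cases put $\Delta=1$.

**Lemma 3.1.** *In the singular case and for large $t$, the matrix $\Pi M^{out}$ is analytic in $\mathcal U_F\setminus\mathbb T$, $\det\Pi=1$, and $\Pi=I+O(t^{-1})$ on $\partial\mathcal U_F$. On $\mathbb T\cap\mathcal U_F$,*
$$
|\Pi M_+^{out}e_2|\lesssim|k-k_-|^{-1}.\tag{3.7}
$$

*Proof.* We have $\log\omega=it\theta+O(1)$ and $\theta'(k_F)>0$. Hence $|\chi|\le e^{-ct\kappa}$ and $|\omega_+|+|\omega_-|^{-1}\lesssim e^{-ct\kappa}$. Therefore
$$
|\Delta|\ge1-e^{-ct\kappa},\qquad\frac\kappa{|\Delta|}\big(|\chi|+|\omega_+|+|\omega_-|^{-1}\big)\lesssim t^{-1}.\tag{3.8}
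$$
This gives the estimate on $\partial\mathcal U_F$.

The residues of $c_\pm$ at $k_\pm$ are $2i\kappa\omega_+$ and $-2i\kappa/\omega_-$. Let $\Pi_1,\Pi_2$ be the columns of $\Pi$. Substitution shows that $v=c_+\Pi_1+\Pi_2$ is regular at $k_+$ and that $\Pi_1+c_-\Pi_2$ is regular at $k_-$. This gives the analyticity. It also shows that $\det\Pi$ has no poles, so $\det\Pi=1$.

Finally, $\Pi M^{out}_+e_2=v/\delta_+$. The vector $v$ is analytic in all of $\mathcal U_F$, because $c_+(k_-)=0$. By (3.8), $v$ is bounded at real points with $|k-k_-|\ge1/t$. If other real points exist, then $\kappa<1/t$. In that case $v$ is bounded on the circle $|k-k_*|=2/t$, and hence inside it. ∎

**The stationary points.** In a fixed small disk $\mathcal U_2$ around $k_2$, define
$$
\frac{\zeta^2}2=t(\theta(k_2)-\theta(k)),\qquad\zeta\sim\sqrt{2at}\,(k-k_2).
$$
The functions $p_0=pe^{i\zeta^2/2}$ and $q_0=\lambda qe^{-i\zeta^2/2}$ are analytic and uniformly bounded there. With the model solution $\Psi$ of the appendix, put
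$$
M^{loc}=\mathcal E\,\Psi\big(\zeta;p_0(k),q_0(k)\big)e^{i\zeta^2\sigma_3/4},\qquad\mathcal E=\big(\delta\,\zeta^{-i\nu(k)}\big)^{\sigma_3}.
$$
The function $\log\delta-i\nu(k)\log\zeta$ has no jump. It is therefore analytic in $\mathcal U_2$, and it equals $-\frac i2\nu(k)\log t+O(1)$. So $M^{loc}$ has the exact jump $V$. For real $k$ we have $\mathcal E^{\pm1}=O(1)$ and $\mathcal E'=O(\log t)$.

Inside the disk let the lens boundaries follow $\arg\zeta=\pm\pi/4,\pm3\pi/4$. By (A.1),
$$
M^{loc}=\mathcal EF\mathcal E^{-1}M^{out},\qquad F=I+O(\zeta^{-1}).\tag{3.9}
$$
We take the disk so small that $|\operatorname{Im}\nu|\le1/6$ in it. Then $\mathcal EF\mathcal E^{-1}=I+O(t^{-1/3})$ on $\partial\mathcal U_2$.

In a disk $\mathcal U_1$ around $k_1$ we use the mirror image of this construction. There $\zeta^2/2=t(\theta(k)-\theta(k_1))$, and the model is $\overline{\Psi(-\bar\zeta;\bar p_0,\bar q_0)}$.

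### 3.3. A small-norm RH problem

Let $M^{app}$ equal $M^{loc}$ in $\mathcal U_1\cup\mathcal U_2$, $\Pi M^{out}$ in $\mathcal U_F$ in the singular case, and $M^{out}$ elsewhere.

**Proposition 3.2.** *For large $t$ and all $\lambda\in[0,1)$, the solution $M$ exists and $M=EM^{app}$. On $\mathbb T$ and near $z=0$, both $E-I$ and its derivative are $O(t^{-1/3})$, uniformly in $\lambda$.*

*Proof.* The matrix $E$ must satisfy $E(0)=I$ and has no jump on $\mathbb T$. Its jumps lie on the disk boundaries and on the lens boundaries outside the disks, and they are $I+O(t^{-1/3})$. The small-norm theorem [20] gives existence, and the bound at a fixed distance from this contour.

The contour meets $\mathbb T$ only on the disk boundaries. The jumps are analytic and obey the same bound near these points, so the contour can be moved locally. The bound thus holds for the analytic continuation of $E$ from either side. Cauchy's estimate then bounds the derivative. ∎

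### 3.4. Contributions to the determinant

Let $D(\lambda)=D[p,\lambda q]$ and $\mathcal L(x)=\log|2\sin(x/2)|$. Let $d\mu=d(\nu1_J)$, a measure with atoms $\nu_1$ at $k_1$ and $-\nu_2$ at $k_2$. Put
$$
\mathcal Q=-\iint_{k\ne k'}\mathcal L(k-k')\,d\mu(k)\,d\mu(k')=\sum_{j\ge1}\Big(j|\hat\ell_j|^2-\frac{\nu_1^2+\nu_2^2}j\Big).\tag{3.10}
$$
The second form follows from $\mathcal L(x)=-\sum_{j\ge1}\cos(jx)/j$ by dominated convergence. Define
$$
\mathcal S(\lambda)=-\int_J\nu\psi'\,dk+\mathcal Q+\sum_{j=1}^2\Big(\frac{\nu_j^2}2\log(2at)+\log|G(1+i\nu_j)|\Big).
$$

**Proposition 3.3.** *Uniformly for $0\le\lambda<1$,*
$$
D(\lambda)=e^{\mathcal S(\lambda)}\Delta\,\big(1+O(t^{-1/8}\log t)\big).
$$

*Proof.* By (2.1),
$$
\partial_\lambda\log D=\int_{\mathbb T}\mathcal I[M_+]\,dk,\qquad\mathcal I[N]=-\frac q{2\pi i}(N^{-1}N')_{12}.
$$
For matrices of determinant one,
$$
|\mathcal I[ZN]-\mathcal I[N]|\lesssim|Z^{-1}Z'|\,|Ne_2|^2.\tag{3.11}
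$$
By Proposition 3.2 and (3.7), replacing $M$ by $M^{app}$ costs $O(t^{-1/3}(1-\lambda)^{-1/2})$.

Let $R=t^{1/8}$ and $\eta=R/\sqrt{2at}$. On the parts of $\mathbb T\cap\mathcal U_j$ where $|\zeta|\ge R$, we may replace $M^{loc}$ by $M^{out}$. By (3.9) and (3.11), this costs $O(R^{-1}+t^{-1/2}\log^2t)$. Let $J'$ be $J$ without the two pieces $|\zeta|<R$, whose lengths are $\eta(1+O(\eta))$.

**Step 1: The outer contribution.** Off $J$, the matrix $M_+^{out}$ is lower triangular and contributes nothing. On $J$, with $c_+=p\delta_+\delta_-$, formulas (3.1) and (3.2) give
$$
\mathcal I[M_+^{out}]=\frac{\dot\ell}{2\pi i}\frac{c_+'}{c_+}=-\dot\nu(\psi'+\Theta')+\frac{i\nu'}{2\lambda}.
$$
We have $\Theta(k)=-2\int\mathcal L(k-k')d\mu(k')$. An integration by parts yields
$$
\int_{J'}\mathcal I[M_+^{out}]dk=-\int_{J'}\dot\nu\psi'dk+\partial_\lambda\big[\mathcal Q-(\nu_1^2+\nu_2^2)\log\eta\big]+\frac{i(\nu_2-\nu_1)}{2\lambda}+O(\eta\log t).\tag{3.12}
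$$
The error comes only from the ends of $J$, so it is uniform in $\lambda$.

**Step 2: The stationary points.** For real $|\zeta|\le R$ we have $\Psi_+=O(1)$ and $\partial_\zeta\Psi_+=O(1+|\zeta|)$. A derivative in $p_0$ or $q_0$ costs a factor $O(\log t)$. Freezing $p_0$, $q_0$ and $\mathcal E$ at $k_j$ therefore changes the integral over $|\zeta|\le R$ by $O(\eta R^2\log t)$. By Lemma A.1, this integral equals
$$
\partial_\lambda\Big[-\frac{\nu_jR^2}2+\nu_j^2\log R+\log|G(1+i\nu_j)|\Big]-(-1)^j\frac{i\nu_j}{2\lambda}+O(t^{-1/8}\log t).\tag{3.13}
$$
For $j=1$ we used that the mirror image conjugates the integral.

Up to $O(\eta R^2)$, the term $-\dot\nu_jR^2/2$ is the missing piece of $-\int_J\dot\nu\psi'dk$. The terms in $1/\lambda$ cancel. Thus (3.12) and (3.13) add up to $\dot{\mathcal S}+O(t^{-1/8}\log t)$.

**Step 3: The Fermi point.** In the singular case,
$$
\mathcal I[\Pi M_+^{out}]=\frac{\dot\ell\,\det(v',v)}{2\pi i\,c_+}.
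$$
Inserting (3.5) and (3.6) gives
$$
\mathcal I[\Pi M_+^{out}]-\mathcal I[M_+^{out}]=\frac1{2\pi i}\,\frac{2i\kappa\,\dot\ell}{\Delta(k-k_+)(k-k_-)}\Big[\frac{\omega-\omega_+}{\omega_-}+\omega_+\Big(\frac1\omega-\frac1{\omega_-}\Big)\Big].
$$
Close the contour along the upper half of $\partial\mathcal U_F$ for the first term, and along the lower half for the second. By (3.8), these arcs contribute $O(t^{-1})$. Since $\dot\ell$ has residue $-\dot k_\pm$ at $k_\pm$, the residues contribute
$$
-\frac\chi\Delta\Big(\dot k_+\frac{\omega'}\omega(k_+)-\dot k_-\frac{\omega'}\omega(k_-)\Big)=\frac{\dot\Delta}\Delta+\frac\chi\Delta\Big(\frac{\dot\omega}\omega(k_+)-\frac{\dot\omega}\omega(k_-)\Big).
$$
The last bracket is $O(1)$, because $\dot\omega/\omega=O(\kappa^{-1})$ in $\mathcal U_F$. By (3.8), the last term is $O((t\kappa)^{-1})$.

Altogether,
$$
\partial_\lambda\log D=\dot{\mathcal S}+\dot\Delta/\Delta+O\big(t^{-1/8}(1-\lambda)^{-1/2}\log t\big).
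$$
The error is integrable in $\lambda$. We integrate, using $D(0)=1$, $\mathcal S(0)=0$ and $\Delta=1+O(e^{-ct})$ at $\lambda=\lambda_0$. ∎

### 3.5. Proof of Theorem 1.1–Case I

We fix a large $t$ and let $\lambda\uparrow1$. If $m=0$, all quantities are continuous at $\lambda=1$.

If $m=1$, then (3.4) gives $\hat\ell_j=\tilde\ell_j-e^{-j\kappa-ijk_*}/j$, so
$$
j|\hat\ell_j|^2=j|\tilde\ell_j|^2-2e^{-j\kappa}\operatorname{Re}(\tilde\ell_je^{ijk_*})+e^{-2j\kappa}/j .
$$
Consider the three resulting sums in (3.10).

- The first, with its counterterm, is continuous at $\lambda=1$ by the double integral form.
- The second is an Abel mean of the Fourier series of $\tilde\ell$ at a point of analyticity. It tends to the convergent sum at $\lambda=1$.
- The third equals $-\log(1-e^{-2\kappa})$.

Hence, for both values of $m$,
$$
\mathcal Q+m\log2\kappa\ \longrightarrow\ \mathcal Q_*:=\sum_{j\ge1}\Big(j|\hat\ell_j|^2-\frac{\nu_1^2+\nu_2^2+m}j\Big)\Big|_{\lambda=1}.\tag{3.14}
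$$
By (3.8) and Proposition 3.3, $D(1)\neq0$. So $M$ exists at $\lambda=1$, it is continuous in $\lambda$ there, and (2.4) applies.

We now evaluate $\mathcal R$. Proposition 3.2 gives $M_{12}'(0)=O(t^{-1/3})$. At a Fermi point outside $J$,
$$
M_+e_1=\delta\cdot\big(1+O(t^{-1/3}),\,O(1)\big)^T.
$$
If $m=1$, then $\chi\to1$ and $2i\kappa/(k_F-k_-)\to2$. By (3.6), $\Delta\Pi_1(k_F)\to(2,O(1))^T$, and $M_+e_1=\delta_+E\Pi_1$ at $k_F$. In both cases we obtain
$$
C(n,t)=C_0(n)\,2^m\lim_{\lambda\uparrow1}\big[e^{\mathcal S}\delta_+(z_F)\delta(\bar z_F)\big]\big(1+O(t^{-1/8}\log t)\big).\tag{3.15}
$$

The values $\Theta(\pm k_F)$ tend to the corresponding principal values at $\lambda=1$. Indeed, the logarithm in (3.4) contributes only $O(\kappa)$ to $\Theta(k_F)$, since $k_*-k_F=O(\kappa^2)$. At $\lambda=1$, the substitution $x=\cos k$ gives
$$
\tfrac12\big(\Theta(k_F)+\Theta(-k_F)\big)=\mathrm{p.v.}\!\int_{-a}^a\frac{\nu(x)}{x-h}dx .
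$$
Also $e^{\ell(k_F)/2}=\sqrt{1-\lambda}$. By (3.2), (3.3) and (3.14),
$$
2^me^{\mathcal Q}\delta_+(z_F)\delta(\bar z_F)\longrightarrow(\beta v_F)^m\exp\Big(\mathcal Q_*-\hat\ell_0+i\,\mathrm{p.v.}\!\int_{-a}^a\frac{\nu(x)}{x-h}dx\Big).
$$
By (3.1), at $\lambda=1$,
$$
-\int_J\nu\psi'dk=\frac1\pi\int_J|n+2t\sin k|\log|\varphi|\,dk-i\beta\int_{-a}^a\nu(x)dx-2\sum_{j\ge1}jg_j\operatorname{Re}\hat\ell_j .
$$
Since $\int_{\mathbb T}\log|\varepsilon|\,dk=0$, we have $ng_0=\frac1{2\pi}\int_{\mathbb T}(n+2t\sin k)\log|\varphi|\,dk$. After $k\mapsto-k$, this and the first integral above give the exponent in (1.3). Finally, $g_j-\hat\ell_j=\overline{b_j}$, so the remaining factors in (3.15) combine to $\mathcal Ae^{i\Phi}(2at)^{(\nu_1^2+\nu_2^2)/2}$. ∎

## 4. Painlevé Asymptotics in the Transition Region $\mathcal P$

In $\mathcal P$ the stationary points coalesce at $z=-i$, where $\rho=\rho_0:=\operatorname{sech}\beta h$. This point is a Fermi point exactly when $h=0$.

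Let $\mathsf A$ be the operator on $L^2(0,\infty)$ with kernel $\operatorname{Ai}(s+x+y)$, and let $\operatorname{Ai}_s=\operatorname{Ai}(s+\cdot)$. It is known that $\|\mathsf A\|<1$ and that, with $u$ as in Theorem 1.1,
$$
\det(1-\rho_0^2\mathsf A^2)=\exp\Big(-\int_s^\infty(x-s)u^2dx\Big),\tag{4.1}
$$
$$
\det(1-\mathsf A^2)\Big(1-\int_0^\infty(1+\mathsf A)^{-1}\operatorname{Ai}_s\,dx\Big)=\det(1-\mathsf A)^2=F_1(s)^2.\tag{4.2}
$$
See [21] for (4.1) and for the Painlevé formula for $F_1$ in (1.4), and [22] for (4.2).

### 4.1. The double scaling limit

Let $J_l$ be the Bessel function and $x=(l-2t)t^{-1/3}$. Then $t^{1/3}J_l(2t)-\operatorname{Ai}(x)\to0$ locally uniformly in $x$. Moreover $t^{1/3}|J_l(2t)|\lesssim e^{-x}$ for all $l\in\mathbb Z$, as one sees by integrating the generating function over $|z|=\exp(t^{-1/3})$.

We have $e^{-it\varepsilon}=e^{-2iht}\sum_li^lJ_l(2t)z^l$. Apart from $U^{\mp1}$, the factors in (2.3) are fixed functions with exponentially decaying Fourier coefficients. Taking convolutions, we obtain for $j\ge0$ and $x=jt^{-1/3}$
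$$
t^{1/3}i^{-j}p_j=p(-i)\operatorname{Ai}(s+x)+o(1),\qquad t^{1/3}i^jq_{-j}=q(-i)\operatorname{Ai}(s+x)+o(1),\tag{4.3}
$$
and both left sides are $O(e^{-x})$.

Write $p(-i)=c\rho_0$ and $q(-i)=\rho_0/c$, where $c^{\pm1}=O(1)$. Identify sequences with step functions of step $t^{-1/3}$, and remove the phases $i^{\pm j}$. By (4.3), $c^{-1}PpQ$ and $c\,QqP$ converge to $\rho_0\mathsf A$ in Hilbert–Schmidt norm, uniformly for $|s|\le K$. Hence
$$
D[p,q]=\det(1-\rho_0^2\mathsf A^2)+o(1).\tag{4.4}
$$
In particular (2.4) applies for large $t$.

### 4.2. Proof of Theorem 1.1–Case II

Let $\mathsf x=M_{+,12}$ and $\mathsf y=M_{-,11}-1$. The first row of the jump relation gives
$$
\mathsf x_j=p_j+\sum_{l\ge0}p_{j+l}\mathsf y_{-l}\quad(j\ge1),\qquad\mathsf y_{-j}=\sum_{l\ge1}q_{-j-l}\mathsf x_l\quad(j\ge0),
$$
and $M_{+,11}=1+\mathsf y-q\mathsf x$. By (4.3), the step functions with values $t^{1/3}c^{-1}i^{-j}\mathsf x_j$ and $t^{1/3}i^j\mathsf y_{-j}$ converge in $L^2$ to the solution of
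$$
X=\rho_0\operatorname{Ai}_s+\rho_0\mathsf AY,\qquad Y=\rho_0\mathsf AX .
$$
The equations and the Cauchy–Schwarz inequality bound these step functions by $Ce^{-x}$. So they also converge in $L^1$, and $M_{12}'(0)=\mathsf x_1=O(t^{-1/3})$. The same argument for the second row gives $M_{+,21}=O(1)$ on $\mathbb T$. Therefore
$$
\mathcal R=M_{+,11}(z_F)M_{+,11}(\bar z_F)+O(t^{-1/3}).
$$

At a fixed $z\in\mathbb T\setminus\{-i\}$, the sums $\mathsf x(z)$ and $\mathsf y(z)$ carry the oscillating factors $(iz)^{\pm j}$. They tend to zero by the $L^1$ convergence and summation by parts, so $M_{+,11}(z)\to1$. If $h\ne0$, this gives $\mathcal R\to1$.

If $h=0$, then $z_F=-i$ and $c\,q(-i)=1$. Hence
$$
\mathcal R\to1-\int_0^\infty(X-Y)\,dx,\qquad X-Y=(1+\mathsf A)^{-1}\operatorname{Ai}_s .
$$
Now (1.4) follows from (2.4), (4.4), (4.1) and (4.2). ∎

## 5. The Critical Ising Chain

We use three known facts, valid at every temperature. The function $X_n(t)$ is entire in $t$ [23]. At $h=0$ the XX chain splits into two critical Ising chains [3, 24], which gives
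$$
X_n(t)^2=\langle\sigma_{2n}^x(t)\sigma_0^x\rangle=2C(2n,t).\tag{5.1}
$$
Finally, Perk's equation holds [25]:
$$
X_n\partial_t^2X_n-(\partial_tX_n)^2=X_{n-1}X_{n+1}-X_n^2.\tag{5.2}
$$
By (5.1), only the sign of a square root remains to be determined.

**Lemma 5.1.** *The function $x_n(t)=X_n(t-i\beta/2)$ is positive for all real $t$.*

*Proof.* By cyclicity of the trace and reflection symmetry, $x_n$ is real and even in $t$. We have $x_0(0)>0$, since it is a Laplace transform of a positive spectral measure.

By Trotter's formula, imaginary-time correlations are limits of correlations of classical Ising ferromagnets. Griffiths' inequalities $\langle s_A\rangle\ge0$ and $\langle s_As_B\rangle\ge\langle s_A\rangle\langle s_B\rangle$ [26] then give $X_1(0)\ge0$ and
$$
x_{n\pm1}(0)\ge X_1(0)\,x_n(0).
$$
Also $X_1(0)^2=D_2(-\varphi/z)=\hat\varphi_1^2>0$. Hence all $x_n(0)$ are positive, and the ratios of neighbors are bounded.

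By (5.2), $A_n=x_{n-1}x_{n+1}/x_n^2$ and $B_n=\partial_t\log(x_{n+1}/x_n)$ satisfy the Toda equations
$$
\partial_tA_n=A_n(B_n-B_{n-1}),\qquad\partial_tB_n=A_{n+1}-A_n
$$
near $t=0$. The initial data are bounded and real, with $A_n>0$. Such data have a global bounded solution $(\tilde A_n,\tilde B_n)$ [27, Chapter 12]. It is real-analytic in $t$, because the vector field is polynomial on $\ell^\infty$.

The equations determine all Taylor coefficients at $t=0$. So $\partial_t^2\log x_n=\tilde A_n-1$ near $0$. By analytic continuation,
$$
x_n(t)=x_n(0)\exp\int_0^t(t-t')(\tilde A_n(t')-1)\,dt'>0
$$
for all real $t$. ∎

*Proof of Theorem 1.2.* Replace $t$ by $t-i\sigma$ with $0\le\sigma\le\beta/2$. This only replaces $\beta/2$ by $\beta/2-\sigma$ in (3.1). Sections 3 and 4 therefore apply uniformly in $\sigma$. At $h=0$, the only change in the result is that $\Phi=-(\beta-2\sigma)\int_{-a}^a\nu\,dx$.

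By (5.1), formulas (1.5) and (1.6) hold for $X_n(t-i\sigma)$ up to a sign. For large $t$ this sign is independent of $\sigma$, by continuity. At $\sigma=\beta/2$ it is $+$, by Lemma 5.1.

For $n=0$ we have $b_0=0$. For $j\ge1$ we have $|b_j|=1/j$ if $j$ is even and $|b_j|=|s_j|$ if $j$ is odd. Using $\sum_{j\ge1}(-1)^{j-1}/j=\log2$, the series in $\mathcal A$ becomes
$$
2\nu_*^2\log2+\sum_{j\text{ odd}}\Big(js_j^2-\frac{1+4\nu_*^2}j\Big).
$$
This gives (1.7). ∎

## Appendix A. Parabolic Cylinder Model

Let $1-p_0q_0=e^{-2\pi\nu}$ with $\nu$ near $[0,\infty)$. Let $V_0$ be the jump of RH problem 2.1 with the constant entries $p_0,q_0$. Let $B_\pm^0$ be the corresponding constant factors of Section 3.1, with the negative half-line in the role of $J$.

The classical model [20] is a matrix $\Psi(\zeta;p_0,q_0)$ of determinant one, analytic off $\mathbb R$, with $\Psi_+=\Psi_-V_0$ and
$$
\Psi=Fe^{\Lambda\sigma_3}B^0,\qquad\Lambda=i\nu\log\zeta-\frac{i\zeta^2}4,\qquad F\sim I+\frac{F^{(1)}}\zeta+\frac{F^{(2)}}{\zeta^2}+\cdots.\tag{A.1}
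$$
Here $B^0=B^0_\pm$ in the four sectors of angle $\pi/4$ adjacent to $\mathbb R$, and $B^0=I$ elsewhere. The model satisfies
$$
\Psi'=\begin{pmatrix}-i\zeta/2&\beta_{12}\\\beta_{21}&i\zeta/2\end{pmatrix}\Psi,\qquad\beta_{12}=-\frac{\sqrt{2\pi}e^{i\pi/4-\pi\nu/2}}{q_0\Gamma(-i\nu)},\quad\beta_{21}=-\frac{\sqrt{2\pi}e^{-i\pi/4-\pi\nu/2}}{p_0\Gamma(i\nu)},
$$
and $\beta_{12}\beta_{21}=\nu$. It is built from parabolic cylinder functions and is analytic in $(p_0,q_0)$. The expansion is locally uniform in these parameters and may be differentiated. Substitution into the differential equation gives
$$
F^{(1)}=-i\beta_{12}E_{12}+i\beta_{21}E_{21},\qquad F^{(2)}=\tfrac\nu2\operatorname{diag}(1-i\nu,1+i\nu).
$$

**Lemma A.1.** *Let $q_0=\lambda\hat q$, with $p_0,\hat q$ fixed, $0<p_0\hat q<1$ and $0<\lambda\le1$. As $R\to\infty$,*
$$
-\frac{\hat q}{2\pi i}\int_{-R}^R(\Psi_+^{-1}\Psi_+')_{12}\,d\zeta=\partial_\lambda\Big[-\frac{\nu R^2}2+\nu^2\log R+\log|G(1+i\nu)|\Big]-\frac{i\nu}{2\lambda}+O\Big(\frac{\log R}R\Big),
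$$
*uniformly in $\lambda$ and locally uniformly in $p_0,\hat q$.*

*Proof.* We use a contour argument familiar from the theory of isomonodromic tau functions [17]. Let $W=\operatorname{tr}(\Psi'\Psi^{-1}\dot\Psi\Psi^{-1})$. The matrix $\Psi'\Psi^{-1}$ is entire and $V_0^{-1}\dot V_0=-\hat qE_{21}$. Hence
$$
W_+-W_-=-\hat q(\Psi_+^{-1}\Psi_+')_{12}.
$$
By Cauchy's theorem, the left side of the lemma equals $-\frac1{2\pi i}\oint_{|\zeta|=R}W\,d\zeta$.

On this circle the term containing $\dot B^0$ is $O(R^{-2})$, since it involves only an off-diagonal entry of $F^{-1}F'$ and a bounded exponential. So
$$
W=2\Lambda'\dot\Lambda+\Lambda'\operatorname{tr}(\sigma_3F^{-1}\dot F)+O(R^{-2}\log R).
$$
The first term equals $\dot\nu(\zeta-2\nu/\zeta)\log\zeta$ and contributes $-\dot\nu R^2/2+2\nu\dot\nu\log R$. Up to $O(R^{-1})$, the second contributes
$$
\frac i2\operatorname{tr}\sigma_3\big(\dot F^{(2)}-F^{(1)}\dot F^{(1)}\big)=\nu\dot\nu+\frac{i\nu}2\partial_\lambda\log\frac{\Gamma(i\nu)}{\Gamma(-i\nu)}-\frac{i\nu}{2\lambda}.
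$$
The identity
$$
(\log G(1+z))'=\tfrac12\log2\pi-\tfrac12-z+z\,\frac{\Gamma'(1+z)}{\Gamma(1+z)}
$$
shows that the first two terms on the right equal $\partial_\lambda\log|G(1+i\nu)|$. ∎
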